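\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amsfonts,amssymb}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\cC}{\mathcal C}
\newcommand{\cF}{\mathcal F}
\newcommand{\law}{\stackrel{Law}{\longrightarrow}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\title{A short proof of the scaling limit of the simple\\
random walk on the 2-dimensional comb}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bertacchi proved that the simple random walk on the 2-dimensional comb,
rescaled by $n^{1/4}$ horizontally and by $n^{1/2}$ vertically, converges to
$(W_{L^0_t(B)},B_t)$, where $W$ and $B$ are independent Brownian motions and
$L^0(B)$ is the local time of $B$ at zero. We derive this from Donsker's
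theorem and L\'evy's theorem on the maximum of Brownian motion, without any
estimate on the walk. The reason is that two processes are exactly simple
random walks on $\Z$: the sum of the coordinates, and the number of horizontal
steps minus the distance from the axis. We also recover Bertacchi's
asymptotics for the mean distance, maximal deviation and maximal span, with
their constants, and the value of the walk dimension.
\end{abstract}

\section{Introduction and main results}
\label{sec:intro}

The comb $\mathbf C_2$ is the spanning tree of $\Z^2$ formed by the horizontal
axis and all the vertical lines. A walker on it can move sideways only while
on the axis, so its two coordinates live on different scales. Bertacchi
\cite{Be} made this precise. Using generating functions, she found the
asymptotics of the expected distance, maximal deviation and maximal span after
$n$ steps, which have order $n^{1/4}$ horizontally and $n^{1/2}$ vertically.
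By a separate argument she proved a functional limit theorem
\cite[Theorem 6.1]{Be}, which is Theorem~\ref{th:scaling} below. The purpose
of this note is to give a simpler proof of that theorem, and to deduce the
other results from it and from the identities behind it.

The difficulty is to show that the number of horizontal steps converges to a
Brownian local time jointly with the vertical coordinate, although local time
is not a continuous function of the path. In \cite{Be} the vertical coordinate
is compared with the walk obtained by erasing its pauses. An invariance
principle for that walk and its visits to zero is taken from Cherny, Shiryaev
and Yor \cite{CSY}, and several pages of estimates control the errors.
Cs\'aki, Cs\"org\H{o}, F\"oldes and R\'ev\'esz \cite{CCFR} obtained an almost
sure approximation with a rate, starting from a strong invariance principle
for local times. The shortest earlier derivation that we know is due to
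R\'emillard and Vaillancourt \cite[Section 3.3]{RV}. It applies their central
limit theorem for martingales with random limiting compensators, whose proof
uses stochastic calculus. To verify the hypotheses of that theorem one still
needs the joint convergence of the vertical coordinate and the number of
visits to the axis, for which a renewal argument is indicated.

The proof given here needs no invariance principle for local times, no
martingale limit theorem and no analysis of holding times. Write
$S_n=(S^x_n,S^y_n)$ for the position and $L_n$ for the number of horizontal
steps up to time $n$. Inspection of one step shows that
\[
S^x_n+S^y_n\qquad\text{and}\qquad L_n-|S^y_n|
\]
are simple random walks on $\Z$. Moreover $L$ is the running maximum of the
second walk, and the running maximum \emph{is} a continuous function of the
path. Thus the second walk gives the limit of $(|S^y|,L)$, and the first gives
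the limit of $S^y$. These two limits can be joined in only one way, because
the local time of $B$ is determined by $|B|$.

The ingredients have well-known antecedents. The representation of the walk in
Section~\ref{sec:prelim} is the one used in \cite{Be}. The identity for $L$ is
an instance of Skorokhod's reflection lemma, and random walk versions of
L\'evy's theorem are classical; see Simons \cite{Si}. Combining the reflection
map with Donsker's theorem is a standard way to treat reflected walks; see the
survey by Pilipenko \cite{Pi}. Adding the coordinates is a familiar device on
$\Z^2$, and a continuous analogue appears in Cohn, Iyer, Nolen and Pego
\cite[Section 2.2]{CINP}, in the construction of a diffusion limit for
comb-shaped domains. Our contribution is the observation that on $\mathbf C_2$
the two identities hold exactly and together suffice for the whole theorem.

Section~\ref{sec:prelim} fixes the notation and states the classical results
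that we use. Section~\ref{sec:scaling} contains the proof of the scaling
limit. The six asymptotic means are computed in Section~\ref{sec:means}
(Theorem~\ref{th:means}), and the mean exit time from a ball is bounded in
Section~\ref{sec:wd} (Theorem~\ref{th:exit}). Section~\ref{sec:fr} collects
some remarks.

\section{Preliminaries}
\label{sec:prelim}

The simple random walk $\{S_n\}_{n\ge0}$ on $\mathbf C_2$ starts at $(0,0)$
and at each step moves to a uniformly chosen neighbour. Vertices on the axis
have four neighbours and all others have two. Put
$\cF_n=\sigma(S_0,\dots,S_n)$.

Let $Y$ be the Markov chain on $\Z$, started at $0$, which moves from $y\ne0$
to $y\pm1$ with probability $1/2$ each, and from $0$ to $-1,0,1$ with
probabilities $1/4,1/2,1/4$. Let $X$ be a simple random walk on $\Z$, started
at $0$ and independent of $Y$. We may take
\begin{equation}\label{eq:rep}
S_n=(X_{L_n},Y_n),\qquad L_n=\#\{0\le i<n:\ Y_i=Y_{i+1}=0\}.
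\end{equation}
Indeed, to prescribe a path on the comb with $h$ horizontal steps is to
prescribe the path of $Y$ and the first $h$ steps of $X$. Each horizontal step
then contributes a factor $\frac12\cdot\frac12$ to the probability, and each
vertical step contributes the reciprocal of the degree, as required.

All sequences are extended to real times by linear interpolation. On each
interval $[k,k+1]$, either $L$ is constant, or $Y$ vanishes and $L$ increases
linearly from one integer to the next. Also, $Y$ does not change sign inside
such an interval. Hence $X_{L_t}$ and $|Y_t|$ are the linear interpolations of
$S^x_n$ and $|S^y_n|$.

Let $\cC$ be the space of continuous functions $[0,\infty)\to\R$ with the
topology of uniform convergence on compact sets. Convergence in law of
processes refers to $\cC$ and its finite powers. The map $f\mapsto\overline f$,
where $\overline f_t=\max_{s\le t}f_s$, is continuous on $\cC$. So is the map
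$(f,g)\mapsto f\circ g$, defined for $g\ge0$, by the uniform continuity of $f$
on compact sets.

Throughout, $B$ and $W$ are independent standard Brownian motions. The local
time $L^0(B)$ is the continuous nondecreasing process such that, for each $t$,
almost surely
\begin{equation}\label{eq:lt}
L^0_t(B)=\lim_{k\to\infty}\frac k2\int_0^t\mathbf 1_{\{|B_s|<1/k\}}\,ds
\end{equation}
(see \cite[Corollary VI.1.9]{RY}). Besides the general facts on weak
convergence in \cite[Chapter 1]{Bi}, we use two classical theorems.

\medskip\noindent
\textbf{Donsker's theorem} \cite[Theorem 2.4.20]{KS}.
\emph{If $R$ is a simple random walk on $\Z$ started at $0$, then
$(R_{\lambda t}/\sqrt\lambda)_{t\ge0}\law B$ as $\lambda\to\infty$.}

\smallskip\noindent
(The case of real $\lambda$ follows from the integer case by a linear time
change which tends to the identity.)

\medskip\noindent
\textbf{L\'evy's theorem} \cite[Theorem VI.2.3]{RY}.
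\emph{The processes $(\overline B-B,\overline B)$ and $(|B|,L^0(B))$ have the
same law.}

\section{Scaling limit}
\label{sec:scaling}

\begin{theorem}\label{th:scaling}
As $n\to\infty$,
\[
\left(\frac{X_{L_{nt}}}{n^{1/4}},\frac{Y_{nt}}{n^{1/2}}\right)_{t\ge0}
\law\left(W_{L^0_t(B)},B_t\right)_{t\ge0}.
\]
\end{theorem}

All that we need to know about the comb is in \eqref{eq:rep} and in the
following lemma.

\begin{lemma}\label{th:walks}
Put $U_t=X_{L_t}+Y_t$ and $Z_t=L_t-|Y_t|$. Then $U$ and $Z$ are (linearly
interpolated) simple random walks on $\Z$ with respect to $\{\cF_n\}$, and
\begin{equation}\label{eq:max}
L=\overline Z,\qquad |Y|=\overline Z-Z.
\end{equation}
\end{lemma}

\begin{proof}
A step to the right or upwards changes $U$ by $+1$, and a step to the left or
downwards changes it by $-1$. A step along or towards the axis changes $Z$ by
$+1$, and a step away from the axis changes it by $-1$. At every vertex, each
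of these four classes contains exactly half of the possible steps. This proves
the first assertion.

For $s\le t$ we have $Z_s\le L_s\le L_t$. Let $s$ be the first time at which
$L$ takes the value $L_t$. Since $Y_0=0$ and $L$ increases only while $Y=0$,
we have $Y_s=0$ and so $Z_s=L_t$. Hence $L=\overline Z$, and
$|Y|=L-Z=\overline Z-Z$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:scaling}]
Put $Y^n_t=Y_{nt}/\sqrt n$, define $L^n$, $U^n$ and $Z^n$ in the same way, and
put $X^n_t=X_{t\sqrt n}/n^{1/4}$. The process in the statement is
$(X^n\circ L^n,Y^n)$. By Donsker's theorem, each of $X^n$, $U^n$ and $Z^n$
converges in law to a Brownian motion.

By \eqref{eq:max}, the continuous mapping theorem and L\'evy's theorem,
\begin{equation}\label{eq:abs}
(|Y^n|,L^n)=\big(\overline{Z^n}-Z^n,\overline{Z^n}\big)\law(|B|,L^0(B)).
\end{equation}
Since $X^n$ is independent of $L^n$, it follows that $X^n\circ L^n$ converges
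in law. Thus $n^{-1/4}X^n\circ L^n\to0$ in probability, and
\begin{equation}\label{eq:vert}
Y^n=U^n-n^{-1/4}\,X^n\circ L^n\law B.
\end{equation}

The pairs $(Y^n,L^n)$ are tight, because both components converge. Let
$(B',\Lambda)$ be the limit in law of a subsequence. By \eqref{eq:vert}, $B'$
is a Brownian motion. By \eqref{eq:abs}, $(|B'|,\Lambda)$ has the law of
$(|B|,L^0(B))$. Now \eqref{eq:lt} is a measurable, almost sure relation
between $|B|$ and $L^0(B)$, so the same relation holds between $|B'|$ and
$\Lambda$. It says that $\Lambda_t=L^0_t(B')$ almost surely for each $t$, and
by continuity $\Lambda=L^0(B')$. All subsequential limits therefore have the
law of $(B,L^0(B))$. As $X^n$ is independent of $(Y^n,L^n)$, we get
\begin{equation}\label{eq:triple}
(X^n,Y^n,L^n)\law(W,B,L^0(B)).
\end{equation}
Applying the continuous map $(f,g,h)\mapsto(f\circ h,g)$ completes the proof.
\end{proof}

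\section{Mean distance, maximal deviation and maximal span}
\label{sec:means}

For $a\in\{x,y\}$, the maximal deviation and the maximal span are
\[
D^a_n=\max_{0\le i\le n}|S^a_i|,\qquad
M^a_n=\max_{0\le i\le n}S^a_i-\min_{0\le i\le n}S^a_i.
\]

\begin{theorem}\label{th:means}
As $n\to\infty$,
\begin{align*}
\E[|S^x_n|]&\sim\frac{2^{-3/4}}{\Gamma(5/4)}\,n^{1/4},&
\E[|S^y_n|]&\sim\sqrt{\frac2\pi}\,n^{1/2},\\
\E[D^x_n]&\sim\frac{2^{-7/4}\pi}{\Gamma(5/4)}\,n^{1/4},&
\E[D^y_n]&\sim\sqrt{\frac\pi2}\,n^{1/2},\\
\E[M^x_n]&\sim\frac{2^{1/4}}{\Gamma(5/4)}\,n^{1/4},&
\E[M^y_n]&\sim\sqrt{\frac8\pi}\,n^{1/2}.
\end{align*}
\end{theorem}

The uniform integrability needed to take expectations in
Theorem~\ref{th:scaling} comes from the next lemma.

\begin{lemma}\label{th:stop}
The processes $\{S^x_n\}$ and $\{S^y_n\}$ are martingales, and for every
bounded stopping time $T$,
\begin{equation}\label{eq:stop}
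\E[(S^x_T)^2]=\E[|S^y_T|],\qquad \E[(S^x_T)^2]+\E[(S^y_T)^2]=\E[T].
\end{equation}
\end{lemma}

\begin{proof}
From every vertex the law of the step is symmetric, so both coordinates are
martingales. Their squared increments are $L_{n+1}-L_n$ and $1-(L_{n+1}-L_n)$.
Hence $(S^x_n)^2-L_n$ and $(S^x_n)^2+(S^y_n)^2-n$ are martingales, and so is
$L_n-|S^y_n|$ by Lemma~\ref{th:walks}. Stop all three at $T$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:means}]
By \eqref{eq:stop}, $\E[(S^y_n)^2]\le n$ and therefore
$\E[(S^x_n)^2]\le\sqrt n$. By Doob's inequality, $D^x_n/n^{1/4}$ and
$D^y_n/n^{1/2}$ are bounded in $L^2$. Consider the continuous functionals
\[
\Phi_1(f)=|f_1|,\qquad\Phi_2(f)=\max_{[0,1]}|f|,\qquad
\Phi_3(f)=\max_{[0,1]}f-\min_{[0,1]}f.
\]
Each is at most $2\Phi_2$, so their values at the rescaled coordinates are
uniformly integrable. By Theorem~\ref{th:scaling}, the vertical constants are
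$c_i=\E[\Phi_i(B)]$ and the horizontal ones are $\E[\Phi_i(W\circ L^0(B))]$.

The reflection principle says that $\overline B_1$ has the law of $|B_1|$.
Thus $c_1=\sqrt{2/\pi}$ and $c_3=2c_1=\sqrt{8/\pi}$. Let $\tau$ be the first
time at which $|B|=1$. By scaling, $\Phi_2(B)$ has the law of $\tau^{-1/2}$.
Stopping the martingale $\cosh(uB_t)e^{-u^2t/2}$ gives
$\E[e^{-u^2\tau/2}]=1/\cosh u$, so
\[
c_2=\E[\tau^{-1/2}]=\sqrt{\frac2\pi}\int_0^\infty\E[e^{-u^2\tau/2}]\,du
=\sqrt{\frac2\pi}\int_0^\infty\frac{du}{\cosh u}=\sqrt{\frac\pi2}.
\]

The local time is nondecreasing and maps $[0,1]$ onto $[0,L^0_1(B)]$.
Conditioning on $B$ and rescaling $W$, we find
$\E[\Phi_i(W\circ L^0(B))]=c_i\,\E[L^0_1(B)^{1/2}]$. By L\'evy's theorem and
the reflection principle,
\[
\E[L^0_1(B)^{1/2}]=\E[|B_1|^{1/2}]=\frac{2^{1/4}\Gamma(3/4)}{\sqrt\pi}
=\frac{2^{-5/4}\sqrt\pi}{\Gamma(5/4)},
\]
where we used $\Gamma(3/4)\Gamma(5/4)=2^{-3/2}\pi$. Multiplying by $c_1$,
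$c_2$ and $c_3$ gives the horizontal constants.
\end{proof}

From now on, $\Vert(x,y)\Vert$ denotes either $|x|+|y|$ or $\max\{|x|,|y|\}$.
In both cases $|y|\le\Vert(x,y)\Vert\le|x|+|y|$, and we obtain the following.

\begin{corollary}
As $n\to\infty$,
\[
\E[\Vert S_n\Vert]\sim\sqrt{2n/\pi},\qquad
\E\Big[\max_{0\le i\le n}\Vert S_i\Vert\Big]\sim\sqrt{\pi n/2}.
\]
\end{corollary}

\section{Walk dimension}
\label{sec:wd}

Let $T_k=\min\{n:\Vert S_n\Vert>k\}$. The walk dimension is the exponent
$\delta_w$ for which $\E[T_k]$ has order $k^{\delta_w}$.

\begin{theorem}\label{th:exit}
For either norm and every integer $k\ge0$, with $m=k+1$,
\[
m^2-2m^{3/2}\le\E[T_k]\le m^2+m.
\]
In particular $\E[T_k]\sim k^2$, and $\delta_w=2$.
\end{theorem}

\begin{proof}
Write $T=T_k$. Up to time $T$ both coordinates are at most $m$ in absolute
value. Applying \eqref{eq:stop} to $T\wedge n$ gives $\E[T]\le2m^2$, and
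letting $n\to\infty$ shows that \eqref{eq:stop} holds for $T$ itself.
Consequently $\E[(S^x_T)^2]\le m$ and $\E[T]\le m^2+m$. On the other hand
$|S^y_T|\ge m-|S^x_T|\ge0$, so
\[
\E[T]\ge\E[(S^y_T)^2]\ge m^2-2m\,\E[|S^x_T|]\ge m^2-2m^{3/2}.\qedhere
\]
\end{proof}

\section{Final remarks}
\label{sec:fr}

In \cite{Be} the scaling limit is reached through convergence in probability,
uniformly on compact intervals, on a suitable probability space. This form of
the statement follows from \eqref{eq:triple}. By Skorokhod's representation
theorem there are copies of $(X^n,Y^n,L^n)$ which converge almost surely, and
their compositions then converge almost surely as well. We do not recover the
rate of approximation proved in \cite{CCFR}.

Lemma~\ref{th:walks} also describes the horizontal motion at finite times.
Since $Z$ is a function of $Y$, it is independent of $X$, and
\[
S^x_n=X_{\max_{i\le n}Z_i}\qquad\text{for all }n.
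\]
The horizontal coordinate on the comb is thus exactly a simple random walk
evaluated at the running maximum of an independent one, which explains the
exponent $1/4$. This identity depends on the fact that a step from the axis is
horizontal with probability exactly $1/2$. For other weights on the axis, $Z$
is no longer a simple random walk and the argument would have to be modified.

\begin{thebibliography}{99}

\bibitem{Be} D.~Bertacchi, Asymptotic behaviour of the simple random walk on
the 2-dimensional comb, \emph{Electron. J. Probab.} \textbf{11} (2006),
1184--1203; arXiv:math/0605718.

\bibitem{Bi} P.~Billingsley, \emph{Convergence of Probability Measures},
2nd ed., Wiley, 1999.

\bibitem{CSY} A.~S.~Cherny, A.~N.~Shiryaev and M.~Yor, Limit behavior of the
``horizontal-vertical'' random walk and some extensions of the
Donsker--Prokhorov invariance principle, \emph{Theory Probab. Appl.}
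\textbf{47} (2003), 377--394.

\bibitem{CINP} S.~Cohn, G.~Iyer, J.~Nolen and R.~L.~Pego, Anomalous diffusion
in comb-shaped domains and graphs, arXiv:1809.01601.

\bibitem{CCFR} E.~Cs\'aki, M.~Cs\"org\H{o}, A.~F\"oldes and P.~R\'ev\'esz,
Strong limit theorems for a simple random walk on the 2-dimensional comb,
\emph{Electron. J. Probab.} \textbf{14} (2009), 2371--2390; arXiv:0902.4369.

\bibitem{KS} I.~Karatzas and S.~E.~Shreve, \emph{Brownian Motion and
Stochastic Calculus}, 2nd ed., Springer, 1991.

\bibitem{Pi} A.~Pilipenko, Functional limit theorems for perturbed random
walks, arXiv:2609.17262 (2026).

\bibitem{RV} B.~R\'emillard and J.~Vaillancourt, Central limit theorems for
martingales-I: Continuous limits, \emph{Electron. J. Probab.} \textbf{29}
(2024), 1--18; arXiv:2301.07267.

\bibitem{RY} D.~Revuz and M.~Yor, \emph{Continuous Martingales and Brownian
Motion}, 3rd ed., Springer, 1999.

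\bibitem{Si} G.~Simons, A discrete analogue and elementary derivation of
``L\'evy's equivalence'' for Brownian motion, \emph{Statist. Probab. Lett.}
\textbf{1} (1983), 203--206.

\end{thebibliography}

\end{document}
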